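# Pure equilibria of Voronoi choice games in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Voronoi choice game, each of $n$ players selects one of its own $m$ points of the $d$-dimensional torus and wants to maximize the volume of its Voronoi cell. Boppana, Hod, Mitzenmacher and Morgan conjectured that a pure Nash equilibrium exists with high probability when the points are random. We prove this for $d=2,3$ and every sufficiently large constant $m$. In fact, with high probability there are at least $(cm)^n$ equilibria and one can be found in polynomial time, and the probability that there is none is $n^{-\Theta(m)}$. We also prove their worst-case conjecture: deciding whether an equilibrium exists is NP-complete for all $d\ge2$ and $m\ge2$.

## 1. Introduction

Each of $n$ players has $m$ points of the flat $d$-dimensional torus, called its *options*. Every player selects one option and receives the volume of its cell in the Voronoi diagram of the selected points. An *equilibrium* always means a pure Nash equilibrium. In the *random game*, all $mn$ options are independent and uniform.

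### Previous results

Boppana, Hod, Mitzenmacher and Morgan [3] introduced these games and proved the following.

- For $d=1$ an equilibrium always exists. The proof adapts a potential argument of Dürr and Thang [5].
- For $d\ge2$ there are instances without an equilibrium.
- In a one-way variant on the circle, existence is NP-hard for $m\ge4$. The random one-way game has between $0.19^{m-1}m$ and $m$ equilibria in expectation.

They described the random game in higher dimensions as beyond their reach, and asked whether typical instances have no equilibrium or exponentially many. On the basis of planar simulations, they conjectured that an equilibrium exists with probability tending to 1. They also conjectured that existence is NP-hard for every $d\ge2$. To our knowledge neither conjecture was known for any fixed $d\ge2$ and $m\ge2$. Har-Peled's recent account [9] lists only the results above.

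More is known when all players share one strategy set. Regular lattices are equilibria in the infinite plane [10, 11], and equilibria exist on networks once there are enough players [8]. Those constructions place players at will, which is impossible here.

### New results

**Theorem 1.** Let $d\in\{2,3\}$. There are constants $m_0,c,C>0$ such that, for every fixed $m\ge m_0$ and all sufficiently large $n$:

- **(a)** With probability at least $1-n^{-cm}$, the random game has at least $(cm)^n$ equilibria, and a polynomial-time algorithm finds one.
- **(b)** With probability at least $n^{-Cm}$, the random game has no equilibrium.

There are only $m^n$ strategy profiles, so the count in (a) is optimal up to the value of $c$.

**Theorem 2.** For every fixed $d\ge2$ and $m\ge2$, deciding whether a Voronoi choice game with rational options has an equilibrium is NP-complete, even if all options are distinct.

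The constant $m_0$ is large, and we do not compute it. The random conjecture remains open for small $m$, including the values $m\le4$ simulated in [3]. It also remains open for $d\ge4$ and for the variant in which players minimize their cells.

### The approach

In a square lattice, a newcomer gets less area than any incumbent. A perfect matching of players to lattice sites, using options close to those sites, would therefore give an equilibrium. For constant $m$ no such matching exists. A positive fraction of the sites have no nearby option, a positive fraction of the players have no option near a site, and there are empty regions of volume about $(\log n)/m$. Local defects cannot simply be ignored: in sparse random graphical games they destroy all pure equilibria [4].

We replace the lattice by a mesh that becomes coarser near empty regions. A coarse region tempts every player with an option in it, so we also coarsen the mesh around the other options of those players. The main geometric fact is that newcomers get strictly less than nearby incumbents, even where the mesh changes scale. Each repair can therefore be one level smaller than the defect that caused it, and the cascade of repairs terminates. We then bend the mesh to pass through options of the exceptional players, and prove a robust form of Hall's condition.

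The mesh is in the spirit of balanced quadtrees [2]. Step 3 of Section 5 is a core construction of the kind used for sparse random graphs [1].

Throughout, $V(x;X)$ is the volume of the cell of $x$ in the Voronoi diagram of $X\cup\{x\}$. Balls are closed. In Sections 2–5, $d\in\{2,3\}$.

## 2. Slipped lattices

A *slipped lattice* is an isometric copy of a set
$$X=\{(a,z):a\in\mathbb Z^{d-1},\ z\in\mathbb Z+t_a\},$$
where the shifts $t_a$ take at most two values.

**Lemma 3.** For a slipped lattice $X$, we have $V(x;X)\ge 191/192$ if $x\in X$, and $V(x;X)\le0.97$ if $x\notin X$.

*Proof.* For $u\in[0,\frac12]$ put $\theta=u(1-u)\le\frac14$, $I=[u-\frac12,u+\frac12]$, and
$$g_u(y)=(y-u)^2-\operatorname{dist}(y,\mathbb Z)^2=\max_{k\in\mathbb Z}\,(k-u)(2y-k-u).$$
On $I$, this convex function falls linearly from $\theta$ to $-\theta$ and then rises linearly back to $\theta$. So $g_u(y)$ is uniform on $[-\theta,\theta]$ when $y$ is uniform on $I$, and $g_u\ge\theta$ outside $I$.

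For $s<0$ it follows that $|\{g_u\le s\}|\le(\frac12+2s)_+$. For $s\ge0$, the terms $k=\pm1$ give $|\{g_u\le s\}|\le1+s/(1-u^2)\le1+\frac43s$. Thus
$$|\{g_u\le -s\}|\le\psi(s):=\begin{cases}1-\frac43s,&s\le0,\\ (\frac12-2s)_+,&s>0.\end{cases}\tag{1}$$
Also $|\{y\notin I:g_u(y)\le s\}|\le\frac43s\,\mathbf 1[s\ge\theta]$. Hence, for every nonincreasing $f\ge0$,
$$\int_{\mathbb R\setminus I}f(g_u(y))\,dy\le\frac43\int_0^\infty f(\max(s,\theta))\,ds\le\frac43\int_0^\infty f(s)\,ds.\tag{2}$$

**Incumbents.** Consider the column $a=0$, and put
$$D_a(z)=\operatorname{dist}(z,\mathbb Z+t_a)^2-\operatorname{dist}(z,\mathbb Z+t_0)^2.$$
At height $z$, the cells of this column occupy the slice
$$\{y\in\mathbb R^{d-1}:2a\cdot y\le|a|^2+D_a(z)\text{ for all }a\}.$$
By periodicity, the volume of one cell is the mean measure of the slice for $z$ uniform in $[0,1]$. Each $D_a$ equals either $0$ or one common function $D$. The latter is uniform on $[-\theta,\theta]$ for some $\theta\le\frac14$.

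For $d=2$ the slice has length $1+(D_1+D_{-1})/2$, whose mean is 1.

For $d=3$ the slice lies in $[-\frac58,\frac58]^2$, so in the positive quadrant only $a=(1,0),(0,1),(1,1)$ matter. The area of the slice in that quadrant is at least
$$\tfrac14(1+D_{10})(1+D_{01})-\tfrac18(D_{10}+D_{01}-D_{11})_+^2.$$
If $D_{10}=D_{01}=D$ and $D_{11}=0$, the mean of this expression is $\frac14$. In every other case it is at least $\frac14-\frac1{16}\mathbb ED^2\ge\frac14-\frac1{768}$. Adding the four quadrants gives $191/192$.

**Newcomers.** Let $x=(u_1,\dots,u_d)\notin X$. By symmetry and continuity, assume $u_i\in(0,\frac12]$ for $i<d$. A point $(y,z)$ in the cell of $x$ is at least as close to $x$ as to the column $a$ nearest to $y$. Therefore
$$(z-u_d)^2-\operatorname{dist}(z,\mathbb Z+t_a)^2\le-\sum_{i<d}g_{u_i}(y_i).$$
By (1),
$$V(x;X)\le\int_{\mathbb R^{d-1}}\psi\Big(\sum_{i<d}g_{u_i}(y_i)\Big)dy.\tag{3}$$
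Let $I_i,\theta_i$ correspond to $u_i$, and let the $\xi_i$ be independent and uniform on $[-\theta_i,\theta_i]$. The convex function $\Psi(s)=\int_s^\infty\psi$ equals $(\frac14-s)_+^2$ for $s\ge0$, and $\frac1{16}-s+\frac23s^2$ for $s\le0$.

For $d=2$, (2) and (3) give $V(x;X)\le\mathbb E\psi(\xi_1)+\frac43\Psi(0)\le\frac34+\frac1{12}$.

For $d=3$, assume $\theta:=\theta_1\ge\theta_2$ and split (3) into four parts. We use the fact that the mean of a convex function over an interval does not decrease when the interval is dilated about its midpoint.

*On $I_1\times I_2$.* The variable $W=\xi_1+\xi_2$ is symmetric, so the contribution is
$$\mathbb E\psi(W)=\tfrac34-\tfrac13\mathbb E|W|+\mathbb E(|W|-\tfrac14)_+\le\tfrac34-\tfrac\theta6+\tfrac1{48}.$$
Here $\mathbb E|W|\ge\mathbb E|\xi_1|=\theta/2$, and the last expectation is largest when $\theta_1=\theta_2=\frac14$.

*On $I_1\times I_2^c$.* By (2), the contribution is at most
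$$\tfrac43\mathbb E\Psi(\xi_1)=\tfrac1{12}+\tfrac\theta6+\tfrac{10}{27}\theta^2\le\tfrac1{12}+\tfrac\theta6+\tfrac5{216}.$$

*On $I_1^c\times I_2$.* Since $\psi$ is convex on $(0,\infty)$, we have $\mathbb E\psi(s+\xi_2)\le\mathbb E\psi(s+\xi_1)$ for $s\ge\theta$. By (2), the contribution is at most
$$\tfrac43\big[\theta\,\mathbb E\psi(\theta+\xi_1)+\mathbb E\Psi(\theta+\xi_1)\big]\le\tfrac43\Big[\tfrac{\Psi(0)-\Psi(2\theta)}2+\tfrac{\Psi(0)+\Psi(2\theta)}2\Big]=\tfrac1{12}.$$

*On $I_1^c\times I_2^c$.* Applying (2) twice gives at most $\frac{16}9\int_0^\infty\Psi=\frac1{108}$.

The four bounds sum to $419/432<0.97$. ∎

## 3. Meshes of varying scale

Rescale the torus to $\mathbb T=(\mathbb R/L\mathbb Z)^d$ with $L^d=n$. Let $K\ge100$ be an integer, to be fixed in Lemma 4, and let $n$ be large. Put $J=\lceil6K\log\log n\rceil$. Since $2^J=n^{o(1)}$, we can choose a multiple $M$ of $2^J$ such that
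$$N_0:=(2KM)^d=\Big(1+\frac1{10K}+o(1)\Big)n.$$

**Grids and bricks.** For $t=qK+r\le J$ with $0\le r<K$, let $P_t$ partition $\mathbb R/L\mathbb Z$ into $M2^{-q}(2K-r)$ equal half-open intervals, starting at 0. Both $P_t$ and $P_{t+1}$ refine the partition into $M2^{-q}$ equal *blocks*. A block consists of $k+1$ intervals of $P_t$ and of $k$ intervals of $P_{t+1}$, where $k=2K-r-1\in[K,2K-1]$.

For $0\le j\le J$, define a partition of $\mathbb T$ into boxes by
$$G_j=\prod_{i=1}^dP_{\lfloor(j+i-1)/d\rfloor}.$$
Exactly one factor changes from $G_{j-1}$ to $G_j$. A *$j$-brick* is the product of a block in that coordinate with single intervals in the other coordinates. It is a union of $k+1$ boxes of $G_{j-1}$, and also of $k$ boxes of $G_j$, for some $k\in[K,2K-1]$.

Let $v_j$ be the volume of a box of $G_j$, and let $s_j=v_j^{1/d}$. The sides of such a box are within a factor $1+1/K$ of $s_j$, and a $j$-brick has diameter at most $3Ks_j$. Moreover,
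$$0.9\le v_0\le1,\qquad 1+\frac1{2K}\le\frac{v_j}{v_{j-1}}\le1+\frac1K,\qquad v_J\ge0.9\log^2n,\qquad s_J\le2\log^3n.\tag{4}$$

**Levels and tiles.** A *grading* is a sequence
$$\mathbb T=U_0\supseteq U_1\supseteq\dots\supseteq U_J\supseteq U_{J+1}=\emptyset$$
in which each $U_j$, $1\le j\le J$, is a union of $j$-bricks and contains the $10Ks_j$-neighbourhood of $U_{j+1}$.

The set $U_j\setminus U_{j+1}$ is a union of boxes of $G_j$. We call them the *tiles of level $j$*. A point $x$ in such a tile has level $j$, and we write $s(x)=s_j$ and $v(x)=v_j$. Levels vary slowly:
$$\text{any two points of }B(x,4Ks(x))\text{ have levels differing by at most }1.\tag{5}$$
Indeed, if $x$ has level $j$, the neighbourhood condition excludes levels above $j+1$ and below $j-1$ from this ball. If the ball meets $U_{j+1}$, the same condition puts the whole ball inside $U_j$.

**Pins, sites and targets.** Two points $z,z'$ *conflict* if $\operatorname{dist}(z,z')\le4K\max(s(z),s(z'))$. Let $Z$ be a set of pairwise nonconflicting points, called *pins*. Let $b_z$ be the centre of the tile containing $z$, so that $|z-b_z|\le s(z)$. Define
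$$\Delta(y)=\sum_{z\in Z}(z-b_z)\Big(1-\frac{\operatorname{dist}(y,b_z)}{Ks(z)}\Big)_+.$$
The summands have disjoint supports. So $\Delta$ is $(1/K)$-Lipschitz, and $|\Delta(y)|\le2s(y)$ by (5).

The *site* of a tile with centre $b$ is $b+\Delta(b)$. In particular, every pin is a site. The *target* of a tile of level $j$ is the ball of radius $s_j/K$ around its site.

**Lemma 4.** If $K$ is sufficiently large, the following holds for all large $n$, every grading and every set of pins. The targets are pairwise disjoint. If $X$ consists of one point from each target, then
$$V(x;X)\ge0.99\,v(x)\quad(x\in X),\qquad V\big(x;X\cap B(x,Ks(x))\big)\le0.98\,v(x)\quad(x\notin X).$$

*Proof.* Otherwise take counterexamples with $K\to\infty$. In each one, let $x$ be a point that violates an inequality or lies in two targets. Move $x$ to the origin and rescale so that $s(x)=1$. We pass to subsequences freely.

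By (5), the ball $B(0,4K)$ meets tiles of at most two levels, $i-1$ and $i$. All their sides tend to 1. The grids $G_{i-1}$ and $G_i$ differ in only one direction, which we call vertical. Within the ball, each $i$-brick is tiled according to one of the two grids. The bricks have length tending to infinity, and their ends lie on common horizontal hyperplanes.

Suppose the distance from the origin to these hyperplanes tends to infinity. Then each vertical column of tile centres converges to a unit-spaced progression with one of two shifts. If instead that distance stays bounded, the two grids are aligned at a nearby hyperplane, and the centres converge to a translate of $\mathbb Z^d$. In both cases the limit is a slipped lattice.

A point in the target of a level-$j$ tile is within $3s_j$ of the tile's centre. By (5), the targets meeting a fixed bounded set therefore come from tiles at bounded distance from the origin. On bounded sets $\Delta$ converges to a constant, and the target radii tend to 0. Hence the targets converge, tile by tile, to the distinct points of a slipped lattice $X_\infty$. In particular, $x$ cannot lie in two targets.

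Both $X$ and $X\cap B(0,K)$ converge to $X_\infty$ in this sense, and the cells of $x$ are uniformly bounded. There are three cases.

- If $x\in X$, its cell volume tends to $V(0;X_\infty)\ge191/192$.
- If $x\notin X$ and $0\notin X_\infty$, it tends to $V(0;X_\infty)\le0.97$.
- If $x\notin X$ and some $p\in X$ tends to 0, assume $(x-p)/|x-p|\to e$. The cell of $x$ converges to the intersection of the cell of 0 in $X_\infty$ with $\{y:y\cdot e\ge0\}$. The volume of that set is $\lim_{t\downarrow0}V(te;X_\infty)\le0.97$.

Each case contradicts the choice of $x$. ∎

Fix such a $K$. From now on, $c$ and $C$ denote positive constants that depend only on $d$ and $K$ and may change between occurrences. We take $m$ sufficiently large, and then $n$ sufficiently large in terms of $m$.

## 4. Properties of the random options

Put
$$\gamma=\frac1{20(10K+1)^d},\qquad\alpha=2^{-2-2/\gamma},\qquad\beta=\alpha^2\gamma,\qquad\varepsilon_j=e^{-\sqrt m\,(j+1)^2}.$$
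Note that $\varepsilon_j=n^{-o(1)}$ uniformly for $j\le J+1$.

Divide every box of $G_0$ into $(10K+1)^d$ equal cubes, called *pixels*. A pixel has diameter at most $s_0/(5K)$ and volume $20\gamma v_0\ge18\gamma$. The number $N$ of pixels satisfies $n\le N\le Cn$.

Let $H=\{0\le x_1<L/2\}$, which is a union of 1-bricks. The *base pixels* are the central pixels of the boxes of $G_0$ outside $H$. They cover a fraction $10\gamma$ of the torus.

We use four more terms.

- An option is *usable* if all other options of its owner are at distance greater than $\log^4n$ from it.
- A player is *unlucky* if it has an unusable option, or has fewer than $3\gamma m$ options in base pixels.
- A pixel is *rich* if it contains at least $2\gamma m$ usable options.
- A pixel is *$j$-barren* if no rich pixel is within distance $s_j/(2K)$ of it.

**Lemma 5.** With probability at least $1-n^{-cm}$, all of the following hold.

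- **(R1)** At most $\varepsilon_1n$ players are unlucky. For $0\le j<J$, at most $\varepsilon_{j+2}N$ pixels are $j$-barren. No pixel is $J$-barren.
- **(R2)** For $1\le j\le J$, every set of at most $\varepsilon_jN$ pixels contains at most $m^2(j+1)^2\varepsilon_jn$ options.
- **(R3)** For $1\le k\le5\varepsilon_0n$, among the options of any $k$ players, fewer than $\gamma mk/2$ are within distance $(n/k)^{1/(2d)}$ of another of these options.
- **(R4)** For $1\le k\le\alpha n$, any $k$ players have fewer than $\gamma mk$ options in any set of $2k$ pixels.
- **(R5)** Any set of at least $\alpha n$ players has at least $2\beta mn$ options in any set of at least $\alpha n$ pixels.

*Proof.* **(R1).** By Chernoff's bound, a player is unlucky with probability at most $e^{-cm}+o(1)\le\varepsilon_1/2$.

Fix a pixel, and let $A$ be the union of the pixels within distance $s_j/(2K)$ of it. Then $|A|\ge cv_j$ and $\operatorname{diam}A<\log^4n$. Each player has at most one usable option in $A$, so the number of usable options in $A$ is binomial, with mean $(1-o(1))m|A|$. If the pixel is $j$-barren, this number is at most $m|A|/9$. That has probability at most $e^{-cmv_j}$.

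For $j=J$, (4) and a union bound suffice. For $j<J$, the probability is at most $\varepsilon_{j+2}/2$, because $v_j\ge c(j+3)^2$. Changing one player's options changes each count in (R1) by at most $(\log n)^{O(1)}$. The bounded differences inequality therefore gives the stated bounds, with failure probability $\exp(-n^{1-o(1)})$.

**(R2).** There are at most $(e/\varepsilon_j)^{\varepsilon_jN}\le\exp(C\sqrt m(j+1)^2\varepsilon_jn)$ sets to consider. The number of options in one of them is binomial with mean at most $m\varepsilon_jn$. By Chernoff's bound, it exceeds $t=m^2(j+1)^2\varepsilon_jn$ with probability at most $2^{-t}$. The union bound is $\exp(-n^{1-o(1)})$.

**(R3).** Order the $mk$ options of a given set of $k$ players. If the property fails, then in this order or its reverse, at least $\gamma mk/4$ options are close to an earlier one. Given the earlier options, each such event has probability at most $Cm(k/n)^{1/2}$. So the failure probability for a given $k$ is at most
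$$2\Big(\frac{en}k\Big)^k2^{mk}\big(Cm\sqrt{k/n}\big)^{\gamma mk/4}\le(k/n)^{cmk},$$
where we used $k/n\le5e^{-\sqrt m}$.

**(R4).** The failure probability for a given $k$ is at most
$$\Big(\frac{en}k\Big)^k\Big(\frac{eN}{2k}\Big)^{2k}2^{mk}\Big(\frac{2k}n\Big)^{\gamma mk}\le(k/n)^{cmk},$$
because $2^{1+1/\gamma}\le(n/k)^{1/2}$. For both (R3) and (R4), we then use $\sum_{1\le k\le n/e^2}(k/n)^{cmk}\le2n^{-cm}$.

**(R5).** For given sets, the count is binomial with mean at least $18\beta mn$. It is below $2\beta mn$ with probability at most $e^{-cmn}$. There are at most $2^{n+N}$ choices of sets. ∎

## 5. Proof of Theorem 1(a)

Assume (R1)–(R5). The rest of the argument is deterministic.

### Step 1. Choose the grading

Start with $U_{J+1}=\emptyset$. For $j=J,J-1,\dots,1$, let $F_j$ be the union of

- the set $U_{j+1}$,
- all $(j-1)$-barren pixels, and
- all options of all players who have an option in $U_{j+1}$.

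Let $U_j$ be the union of the $j$-bricks within distance $10Ks_j$ of $F_j$. With $U_0=\mathbb T$, this is a grading, and by construction
$$\text{the levels of any one player's options differ by at most }1.\tag{6}$$

We claim that $U_j$ meets at most $\varepsilon_jN$ pixels for $j\ge1$. By downward induction, (R1) and (R2), the set $F_j$ meets at most $(2+m^3(j+2)^2)\varepsilon_{j+1}N$ pixels. Every point of $U_j$ is within $13Ks_j$ of $F_j$. So passing to $U_j$ multiplies the count by at most $Cv_j\le C2^j$. The claim follows because, for large $m$ and all $j$,
$$C2^j\big(2+m^3(j+2)^2\big)\le e^{\sqrt m(2j+3)}=\varepsilon_j/\varepsilon_{j+1}.$$
By (R2) again, for $j\ge1$,
$$\#\{\text{players with an option in }U_j\}\le m^2(j+1)^2\varepsilon_jn\le\varepsilon_{j-1}n/4.\tag{7}$$

Let $S_0$ consist of the unlucky players and the players with an option in this set $U_1$. Then $|S_0|\le\varepsilon_0n/2$.

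### Step 2. Make the number of tiles exactly $n$

There are at most $N_0$ tiles, and at least $(1-\varepsilon_1)N_0>n$ of them have level 0. Adding a new 1-brick to $U_1$ reduces the number of tiles by exactly one. The number of 1-bricks in $H\setminus U_1$ is at least
$$\Big(\frac12-\varepsilon_1\Big)\frac{N_0}{2K}>N_0-n.$$
Add such bricks until exactly $n$ tiles remain.

We still have a grading, (6) still holds, and (7) still holds for $j\ge2$. We leave $S_0$ unchanged. From now on, levels refer to this final grading.

### Step 3. Choose the special players

Start with $S=S_0$. While some player outside $S$ has at least $\gamma m$ options within distance $10K$ of options of players in $S$, add it to $S$.

If $S_0$ is empty, nothing is added. Otherwise $|S|$ never reaches $k=2|S_0|$. At that moment, at least $\gamma mk/2$ options of $S$ would be within distance $10K\le(n/k)^{1/(2d)}$ of another option of $S$, contrary to (R3). Thus the final set satisfies
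$$|S|\le\varepsilon_0n.$$
Call its members *special* and all other players *ordinary*.

### Step 4. Give each special player two pins

We claim that every nonempty $A\subseteq S$ contains a player with two usable options, each of which conflicts with no other option of any player in $A$.

Define the *rank* of a player to be the largest level of its options. Let $j$ be a most frequent rank in $A$, held by $k_0$ players. By (7) and the bound on $|S|$, we have $k_0\le ne^{-\sqrt m\max(j,1)^2}$. Let $A'$ consist of the players of $A$ with rank in $[j-2,j+2]$, and put $k=|A'|\le5k_0$.

Suppose an option of a rank-$j$ player of $A$ conflicts with another option of $A$. By (5) and (6), the second option belongs to a player of $A'$. Their distance is at most
$$4K\,2^{j+1}\le(n/k)^{1/(2d)}.$$
Apply (R3) to $A'$ and average over the $k_0$ players of rank $j$. One of them has fewer than $\frac52\gamma m$ options involved in a conflict. By (R3) with $k=1$, fewer than $\frac12\gamma m$ of its options are unusable. At least two options remain, which proves the claim.

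Start with $A=S$. Repeatedly take a player given by the claim, declare its two options to be pins, and delete it from $A$. The resulting pins are pairwise nonconflicting, so they define sites and targets as in Section 3.

### Step 5. Perfect matchings are equilibria

Let $\Gamma$ be the bipartite graph that joins a player to a tile when the player has a usable option in the tile's target. Targets are disjoint and have diameter less than $\log^4n$. So the edges of $\Gamma$ correspond bijectively to the usable options that lie in targets. In particular, distinct perfect matchings give distinct strategy profiles.

Let $X$ be the set of options selected by a perfect matching. Suppose a player moves from $x\in X$ to another of its options, $x'$. Since $x$ is usable, it lies outside $B(x',Ks(x'))$. Hence all points of $X$ in this ball remain occupied. By Lemma 4, (4) and (6), the player's new payoff is at most
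$$0.98\,v(x')\le0.98\,(1+1/K)\,v(x)<0.99\,v(x)\le V(x;X).$$
Thus every perfect matching gives an equilibrium.

We need three properties of $\Gamma$.

**(D1)** *Every target contains a rich pixel.*

Consider a tile of level $j$. The pixel containing its site is not $j$-barren. For $j=J$ this is (R1). For $j<J$, the site is within $2s_j$ of the tile's centre, so a barren pixel would have put that centre in $U_{j+1}$. Hence some rich pixel lies entirely within distance $s_j/(2K)+2s_0/(5K)<s_j/K$ of the site.

**(D2)** *Each special player is adjacent to the two tiles containing its pins. These pairs of tiles are disjoint for different players.*

This holds because each pin is the site of its own tile.

**(D3)** *Each ordinary player has at least $2\gamma m$ edges that come from options in the central pixels of the corresponding level-0 tiles.*

Such a player has at least $2\gamma m$ usable options that lie in base pixels and are farther than $10K$ from every pin. Take one of them. Its $G_0$-box has level 0, since the player is not in $S_0$ and the box is outside $H$. By (5), a pin that displaces the centre of this box has level at most 1, so it would be within $10K$ of the option. Thus the centre is the site, and the base pixel lies in the target.

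### Step 6. Count the perfect matchings

Give capacity 1 to every edge at a special player, and capacity $1/(\beta m)\le1$ to every other edge. Any set of at least $\gamma m$ edges has total capacity at least 1. We claim that for every set $A$ of players and every set $B$ of tiles,
$$\operatorname{cap}(A,B)\ge t:=|A|+|B|-n.\tag{8}$$

*Case 1: $|A|,|B|\ge\alpha n$.* By (D1) and (R5), the players of $A$ have at least $2\beta mn$ options in the targets of $B$. By (R1), at most $m\varepsilon_1n\le\beta mn$ options are unusable. So $\operatorname{cap}(A,B)\ge n\ge t$.

*Case 2: $|B|<\alpha n$.* Let $k$ be the number of tiles of $B$ that receive capacity less than 1 from $A$. By (D1), the target of each such tile has a pixel containing more than $\gamma m$ options of $A^c$. If $k>|A^c|$, enlarging $A^c$ to $k$ players contradicts (R4). So at least $|B|-|A^c|=t$ tiles of $B$ receive capacity at least 1.

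*Case 3: $|A|<\alpha n$.* Call a player of $A$ *starved* if it sends capacity less than 1 to $B$. By (D2), at most $|B^c|/2$ special players are starved. Suppose $k$ ordinary players are starved. By (D3), they have at least $\gamma mk$ options in the central pixels of the level-0 tiles of $B^c$. Then (R4) gives $k\le|B^c|/2$. So at least $|A|-|B^c|=t$ players of $A$ are not starved.

This proves (8). By the max-flow min-cut theorem, there is a doubly stochastic matrix $Q$, supported on $\Gamma$, whose entries are at most the corresponding capacities.

The theorem of Egorychev and Falikman [6, 7] states that every doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$. Each perfect matching contributes at most $(\beta m)^{-(n-|S|)}$ to the permanent of $Q$. Hence the number of perfect matchings is at least
$$e^{-n}(\beta m)^{(1-\varepsilon_0)n}\ge(cm)^n.$$

Finally, Steps 1–4 are explicit procedures that take polynomially many arithmetic operations and comparisons. One bipartite matching computation then finds an equilibrium. This proves Theorem 1(a). ∎

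## 6. Games without equilibria

In this section $d\ge2$ and $m\ge2$ are arbitrary and fixed. We temporarily allow players with fewer than $m$ options. An *anchor* is a player with one option.

A *chamber* is a finite set of options in $\mathbb R^d$ in which every non-anchor option is interior to the convex hull of the anchors. The cells of the non-anchor options are then bounded. So if chambers are placed sufficiently far apart on a large torus, each such cell depends only on which points of its own chamber are occupied.

### The clause chamber

This chamber adapts the matching-pennies example of [3]. Place anchors at $-4e_1$, $6e_1$, $\pm8e_2$, and $\pm2e_i$ for $i\ge3$. Against these anchors, the origin has the cell
$$R=[-2,3]\times[-4,4]\times[-1,1]^{d-2}.$$
Add two *residents*. The first has options $\eta^2e_1\pm\eta e_2$, and the second has options $-\eta^2e_1\pm\eta e_2$. Add three further points $-e_2,-\frac32e_2,-2e_2$, called *ports*, which may be assigned to other players.

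Suppose no port is occupied, and let $\eta\to0$. If the residents choose the same sign, they receive fractions $\frac35$ and $\frac25$ of $R$. If they choose opposite signs, each receives $\frac12$. So in every state one of them strictly gains by switching.

Suppose instead that some port is occupied. Then $R$ is truncated to $y_2\ge-h$ for some $h\in[\frac12,1]$. If both residents choose $+$, their fractions are again $\frac35$ and $\frac25$. A resident who switches receives only $h/(4+h)\le\frac15$.

Fix a sufficiently small rational $\eta>0$. Then
$$\text{the residents have a stable state if and only if some port is occupied.}\tag{9}$$
There are also constants $0<a<b$ such that the cell of an occupied port always has volume in $[a,b]$.

### Proof of Theorem 1(b)

Place a clause chamber without ports on the torus of volume $n$. The residents' strict preferences persist when its points move within sufficiently small balls of fixed radius.

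Assign $2d+2$ specified players to the roles of the anchors and residents. Require all options of each anchor player to lie in its ball. Require the first option of each resident to lie in its $+$ ball, and its other options to lie in its $-$ ball. Require all options of all other players to avoid a large fixed ball around the chamber.

On this event, some resident can improve in every profile. For large $n$, the event has probability at least
$$(c/n)^{(2d+2)m}(1-C/n)^{mn}\ge n^{-(2d+3)m}.\qquad∎$$

### Proof of Theorem 2

For fixed $d$, the volume of a Voronoi cell of rational points can be computed exactly in polynomial time. So the problem is in NP.

For hardness, we use Tovey's theorem [12]: satisfiability is NP-complete for formulas with at most three literals per clause and at most three occurrences of each variable. After eliminating pure literals, each literal occurs at most twice.

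**The literal chamber.** Place anchors at $0$, $2e_2$, and $\pm2e_i$ for $i\ne2$. Add two ports $\zeta e_2\pm\zeta^2e_1$ and a *switch* $2\zeta e_2$. As $\zeta\to0$, the cells of the ports remain uniformly bounded.

If the switch is empty, an occupied port receives in the limit at least half of the box $\{0\le y_2\le1,\ |y_i|\le1\text{ for }i\ne2\}$. If the switch is occupied, the bisectors with the switch and with 0 confine the port's cell to $|y_2|=O(\zeta)$.

Choose a small rational $\zeta$ and rescale the chamber by a rational factor. We can then ensure that a port is worth more than $b$ when the switch is empty, and less than $a$ when it is occupied.

**The reduction.** Use one clause chamber for each clause and one literal chamber for each literal. Add two kinds of players.

- Each variable has a player whose options are the switches of its two literals.
- Each occurrence of a literal in a clause has a player whose options are a port of that literal's chamber and a port of that clause's chamber. Different players receive different ports.

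An occurrence player's unique best response is its clause port if the switch of its literal is occupied, and its literal port otherwise.

In an equilibrium, (9) forces every clause chamber to have an occupied port. The occupied switches therefore form a satisfying assignment.

Conversely, given a satisfying assignment, occupy the switches of the true literals. Let the occurrence players use their best responses, and let all residents choose $+$. The residents are stable because every clause chamber has an occupied port. Each variable player shares its chamber only with anchors, and its other chamber is congruent to this one, so it cannot gain by moving. The profile is an equilibrium.

**Exactly $m$ distinct options.** Add one more chamber, with anchors at $\pm2e_i$ for all $i$. It has $2d$ *guards*, one for each $u\in\{\pm e_1,\dots,\pm e_d\}$, with options $\lambda u,2\lambda u,\dots,m\lambda u$. Pad every option list of size less than $m$ with distinct rational points of this chamber that have $\ell_1$-norm at most $\lambda/2$.

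Whatever the guards choose, their bisectors confine the cell of a padding point to $[-m^2\lambda,m^2\lambda]^d$. Every original option of a padded player has cell volume bounded below independently of $\lambda$ and of the formula. So for a small constant $\lambda$, all padding options are strictly dominated.

Suppose no padding option is used. As $\lambda\to0$, the cell of a guard at $r\lambda u$ tends to
$$\{y\in[-1,1]^d:\ r\,y\cdot u\ge r'\,y\cdot u'\text{ for every other guard position }r'\lambda u'\}.$$
Since $d\ge2$, the volume of this set is strictly increasing in $r$. Thus, for small $\lambda$, the guards are stable at their outermost options. Padding therefore preserves both the existence and the nonexistence of an equilibrium.

The construction takes polynomial time, and a rational rescaling puts it on the unit torus. ∎

## References

1. N. Alon and N. Kahale. A spectral technique for coloring random 3-colorable graphs. *SIAM J. Comput.* 26 (1997).
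2. M. Bern, D. Eppstein and J. Gilbert. Provably good mesh generation. *J. Comput. System Sci.* 48 (1994).
3. M. Boppana, R. Hod, M. Mitzenmacher and T. Morgan. Voronoi choice games. *ICALP* 2016. arXiv:1604.07084.
4. C. Daskalakis, A. G. Dimakis and E. Mossel. Connectivity and equilibrium in random games. *Ann. Appl. Probab.* 21 (2011).
5. C. Dürr and N. K. Thang. Nash equilibria in Voronoi games on graphs. *ESA* 2007.
6. G. P. Egorychev. The solution of van der Waerden's problem for permanents. *Adv. Math.* 42 (1981).
7. D. I. Falikman. Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. *Math. Notes* 29 (1981).
8. G. Fournier and M. Scarsini. Location games on networks: existence and efficiency of equilibria. *Math. Oper. Res.* 44 (2019). arXiv:1601.07414.
9. S. Har-Peled. The prophet and the Voronoi diagram. *ESA* 2026. arXiv:2604.23021.
10. V. Knoblauch. An easy proof that a square lattice is an equilibrium for spatial competition in the plane. *J. Urban Econ.* 51 (2002).
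11. A. Okabe and M. Aoyagi. Existence of equilibrium configurations of competitive firms on an infinite two-dimensional space. *J. Urban Econ.* 29 (1991).
12. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8 (1984).
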